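\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sobolev and BV functions on Carnot groups]{A short proof of two characterizations of Sobolev and BV functions on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Serra Cassano and Zambanini characterized Sobolev and BV functions on a Carnot group through nonlocal horizontal gradients and through $L^p$ Taylor approximations. We give a short proof of both theorems, for every homogeneous norm and every family of radial mollifiers. It uses one integration by parts and the mean value inequality for smooth functions.
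\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short, self-contained proof of the two main theorems of Serra Cassano and Zambanini \cite{SZ}. Both describe the horizontal Sobolev and BV spaces of a Carnot group by means of nonlocal quantities.

Let $\G\equiv(\R^n,\cdot)$ be a Carnot group of homogeneous dimension $Q$, with horizontal layer of dimension $m$, and let $N$ be any homogeneous norm on $\G$ (definitions are recalled in Section \ref{sec:prel}). We write
\[
B(r):=\{N<r\},\qquad \pi(h):=(h_1,\dots,h_m),\qquad \Delta_hf(x):=f(x\cdot h)-f(x).
\]
Throughout, $(\rho_\eps)_\eps$ is a family of \emph{mollifiers}, that is:
\begin{itemize}
\item[(P1)] $\rho_\eps$ is nonnegative and integrable;
\item[(P2)] $\rho_\eps$ is \emph{radial}, i.e.\ a Borel function of $N$;
\item[(P3)] $\int_\G\rho_\eps=1$;
\item[(P4)] $\int_{\G\setminus B(r)}\rho_\eps\to0$ as $\eps\to0$, for each $r>0$.
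\end{itemize}
The \emph{nonlocal horizontal gradient} of $f$ and its absolute version are
\begin{align*}
V_\eps(f)(x)&:=Q\int_\G\frac{\Delta_hf(x)}{N(h)}\,\nabla_\G N(h)\,\rho_\eps(h)\,dh,\\
\widetilde V_\eps(f)(x)&:=\int_\G\frac{|\Delta_hf(x)|}{N(h)}\,|\nabla_\G N(h)|\,\rho_\eps(h)\,dh.
\end{align*}
The first is defined wherever the second is finite, and there $|V_\eps(f)|\le Q\widetilde V_\eps(f)$. For $1\le p<\infty$ and $v\in L^p(\G,\R^m)$ we also consider the energies
\begin{align*}
I_{\eps,p}(f)&:=\int_\G\int_\G\frac{|\Delta_hf(x)|^p}{N(h)^p}\,|\nabla_\G N(h)|^p\rho_\eps(h)\,dh\,dx,\\
T_{\eps,p}(f,v)&:=\int_\G\int_\G\frac{|\Delta_hf(x)-\langle v(x),\pi(h)\rangle|^p}{N(h)^p}\,\rho_\eps(h)\,dh\,dx,
\qquad I^*_{\eps,p}(f):=T_{\eps,p}(f,0).
\end{align*}

In Euclidean space, the study of $I^*_{\eps,p}$ goes back to Bourgain, Brezis and Mironescu \cite{BBM}, and that of $V_\eps$ to Mengesha and Spector \cite{MS}; see also Brezis and Mironescu \cite{BM}. Barbieri \cite{Bar} treated $I^*_{\eps,p}$ on Carnot groups for $p>1$ and rotation invariant norms. Lahti, Pinamonti and Zhou \cite{LPZ} treated it on metric measure spaces, under a further condition on the mollifiers. The first characterization needs neither restriction.

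\begin{theorem}[Nonlocal gradients, {\cite[Theorem 1.1]{SZ}}]\label{thm:one}
Let $1\le p<\infty$ and $f\in L^p(\G)$. The following are equivalent:
\begin{itemize}
\item[(a)] $f\in W^{1,p}_\G(\G)$ if $p>1$, or $f\in BV_\G(\G)$ if $p=1$;
\item[(b)] $\limsup_{\eps\to0}I^*_{\eps,p}(f)<\infty$;
\item[(c)] $\limsup_{\eps\to0}I_{\eps,p}(f)<\infty$;
\item[(d)] $\limsup_{\eps\to0}\|\widetilde V_\eps(f)\|_{L^p(\G)}<\infty$.
\end{itemize}
When they hold, $V_\eps(f)$ is defined a.e.\ for every $\eps$. As $\eps\to0$, it converges to $\nabla_\G f$ in $L^p$ if $p>1$, and weakly$^*$ in the sense of measures to $D_\G f$ if $p=1$.
\end{theorem}

The second characterization is due in the Euclidean case to Spector \cite{Sp1,Sp2}, and for general mollifiers to Ponce and Spector \cite{PS}.

\begin{theorem}[Taylor approximation, {\cite[Theorem 1.2]{SZ}}]\label{thm:two}
Let $1\le p<\infty$ and $f\in L^p(\G)$.
\begin{itemize}
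\item[(i)] $f\in W^{1,p}_\G(\G)$ if and only if $\lim_{\eps\to0}T_{\eps,p}(f,v)=0$ for some $v\in L^p(\G,\R^m)$. Such a $v$ equals $\nabla_\G f$ a.e.
\item[(ii)] For $p=1$, $f\in BV_\G(\G)$ if and only if $\limsup_{\eps\to0}T_{\eps,1}(f,v)<\infty$ for some, or equivalently for every, $v\in L^1(\G,\R^m)$.
\end{itemize}
\end{theorem}

The proof in \cite{SZ} extends to $\G$ a formula of \cite{BM} which expresses $V_\eps(f)$ as a convolution of $D_\G f$. This takes a regularization of both $f$ and $\rho_\eps$, a maximal function estimate and the Sobolev--Poincar\'e inequality. The converse implications then take two truncations of the mollifiers and a compactness argument. Pansu's theorem and the density of smooth functions in $W^{1,p}_\G$ and $BV_\G$ are used as well.

None of these tools is needed here, and neither $f$ nor $\rho_\eps$ is ever approximated. Our first ingredient is that $V_\eps$ is exact on linear functions (Lemma \ref{lem:moment}). By scaling, it is enough to check this on one convenient kernel. The second ingredient is the scalar function
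\[
F(h)=\int_\G f(x\cdot h)\,\varphi(x)\,dx,\qquad\varphi\in C^\infty_c(\G),
\]
which is smooth however rough $f$ is. The mean value inequality for $F$ gives both directions of both theorems, for all $p$ at once. It yields the Taylor estimate when $f$ has a gradient (Proposition \ref{prop:taylor}). With no regularity of $f$, it shows that $V_\eps(f)\to D_\G f$ in distributions as soon as $\widetilde V_\eps(f)$ is locally integrable (Proposition \ref{prop:dist}).

The individual devices have precedents, and our contribution is the shorter route through them. Moving difference quotients onto a test function is the method of \cite{BBM}; nonlocal integration by parts is used in \cite{MS,BM} and, for truncated mollifiers, in \cite[Lemma 3.16]{SZ}. The smoothness of $F$ is the classical observation of G\aa rding \cite{Gar}. The identity in Lemma \ref{lem:moment} appears in \cite[Section 4]{SZ}, where it is obtained by regularizing the kernel. It is also noted there that this identity and the Taylor approximation imply the strong convergence of $V_\eps(f)$, an argument which in $\R^n$ is Spector's \cite{Sp1}. Proposition \ref{prop:taylor} contains \cite[Theorems 4.8 and 4.9]{SZ}, which follow \cite{PS} and are proved by mollification. For $L^p$ Taylor expansions of higher order on Carnot groups, see \cite{SVV}.

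Section \ref{sec:prel} lists the standard facts we use. Theorem \ref{thm:one} is proved in Section \ref{sec:grad}. Section \ref{sec:taylor} contains the proof of Theorem \ref{thm:two} and some consequences of the argument.

\section{Preliminaries}\label{sec:prel}

\subsection{Carnot groups}
For the facts in this subsection see \cite{BLU,FS,LD}. A Carnot group $\G$ is a connected, simply connected Lie group with stratified Lie algebra. We identify it with $\R^n$ through exponential coordinates adapted to the stratification. We denote by $\delta_\lambda$ the dilations and by $X_1,\dots,X_m$ the left-invariant basis of the horizontal layer, which is declared orthonormal. Horizontal sections are thus maps $\G\to\R^m$. We have
\[
X_iu(x)=\frac{d}{dt}\Big|_{t=0}u(x\cdot\exp(tX_i)),\qquad \nabla_\G u=(X_1u,\dots,X_mu),
\]
and $\nabla_\G\langle a,\pi\rangle=a$ for every $a\in\R^m$.

The Lebesgue measure $\mathcal L^n$ is invariant under left and right translations, and $|\delta_\lambda(E)|=\lambda^Q|E|$. We write $\|\cdot\|_p$ for the norm of $L^p(\G)$ and $p'$ for the conjugate exponent. If $g\in L^p$ and $1\le p<\infty$, then $\|\Delta_hg\|_p\le2\|g\|_p$, and $\|\Delta_hg\|_p\to0$ as $h\to0$.

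A \emph{homogeneous norm} is a function $N:\G\to[0,\infty)$ which vanishes only at $0$ and satisfies $N(x^{-1})=N(x)$, $N(\delta_\lambda x)=\lambda N(x)$ and $N(x\cdot y)\le N(x)+N(y)$. An absolutely continuous curve is \emph{sub-unit} if $\gamma'=\sum_{i=1}^m c_iX_i(\gamma)$ with $|c|\le1$ a.e. The Carnot--Carath\'eodory norm of $h$ is the infimum of the times in which a sub-unit curve can go from $0$ to $h$. Every homogeneous norm is continuous, has bounded balls, and is equivalent to this one. Hence there is $\kappa=\kappa(\G,N)$ such that
\begin{equation}\label{eq:curve}
\begin{gathered}
\text{each $h\ne0$ is joined to $0$ by a sub-unit curve}\\
\gamma:[0,\ell]\to B(\kappa N(h))\quad\text{with}\quad \ell\le\kappa N(h).
\end{gathered}
\end{equation}

\subsection{Horizontal derivatives}
For $f\in L^1_{\rm loc}(\G)$, let $D_\G f$ be the $\R^m$-valued distribution
\[
\langle D_\G f,\varphi\rangle:=-\int_\G f\,\nabla_\G\varphi\,dx,\qquad\varphi\in C_c^\infty(\G).
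\]
A function $f\in L^p(\G)$ lies in $W^{1,p}_\G(\G)$ if $D_\G f$ is an $L^p$ function, then denoted by $\nabla_\G f$. A function $f\in L^1(\G)$ lies in $BV_\G(\G)$ if $D_\G f$ is a finite measure.

The triangle inequality gives $|N(x\cdot\exp(tX_i))-N(x)|\le|t|\,N(\exp X_i)$, so $N$ is Lipschitz along the integral curves of $X_i$. By the one-dimensional theory and Fubini's theorem, $X_iN$ exists a.e., is bounded, and is the distributional derivative of $N$. The same holds for $(1-N)_+$. We set $X_iN=0$ where the derivative does not exist. By the homogeneity of $N$,
\[
(\nabla_\G N)\circ\delta_\lambda=\nabla_\G N\quad\text{for all }\lambda>0,\qquad L:=\sup_\G|\nabla_\G N|<\infty .
\]

We shall use the following form of the stratified mean value inequality of \cite{FS}.

\begin{lemma}\label{lem:mv}
For $F\in C^1(\G)$, $a\in\R^m$ and $h\neq0$,
\[
\frac{|F(h)-F(0)-\langle a,\pi(h)\rangle|}{N(h)}\le\kappa\sup_{B(\kappa N(h))}|\nabla_\G F-a|.
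\]
In particular $|\pi(h)|\le\kappa N(h)$.
\end{lemma}

\begin{proof}
The function $F-\langle a,\pi\rangle$ has horizontal gradient $\nabla_\G F-a$. Integrate its derivative along the curve in \eqref{eq:curve}. For the last claim take $F=0$ and $a=\pi(h)$.
\end{proof}

Finally, splitting $\G$ into a small ball and its complement, we see from (P1), (P3) and (P4) that every bounded measurable $b\ge0$ satisfies
\begin{equation}\label{eq:avg}
\limsup_{\eps\to0}\int_\G b(h)\,\rho_\eps(h)\,dh\le\limsup_{h\to0}b(h).
\end{equation}

\section{Nonlocal gradients and the first characterization}\label{sec:grad}

In this section $1\le p<\infty$ and $f\in L^p(\G)$. We begin with the only step that uses the radial symmetry of the mollifiers.

\begin{lemma}[Exactness on linear functions]\label{lem:moment}
For every $a\in\R^m$ and every $\eps$,
\[
Q\int_\G\frac{\langle a,\pi(h)\rangle}{N(h)}\,\nabla_\G N(h)\,\rho_\eps(h)\,dh=a.
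\]
\end{lemma}

\begin{proof}
The function $\psi:=Q\langle a,\pi\rangle\nabla_\G N/N$ is bounded and invariant under dilations. Let $\bar\psi$ be its mean value on $B:=B(1)$. Then
\begin{equation}\label{eq:radial}
\int_\G\psi\,\rho=\bar\psi\int_\G\rho\qquad\text{for every radial }\rho\in L^1(\G).
\end{equation}
Indeed, this holds for $\rho=\chi_{B(r)}$ by scaling, and these indicators span a dense subspace of the radial functions in $L^1$. So we only have to show that $\bar\psi=a$.

Take $\rho=N\chi_B$. Since $\nabla_\G(1-N)_+=-\chi_B\nabla_\G N$ a.e., an integration by parts gives
\[
\bar\psi\int_BN=-Q\int_\G\langle a,\pi\rangle\,\nabla_\G(1-N)_+=a\,Q\int_B(1-N).
\]
From $|B(r)|=r^Q|B|$ we get $\int_BN=\frac{Q}{Q+1}|B|=Q\int_B(1-N)$. Hence $\bar\psi=a$.
\end{proof}

\begin{lemma}[Comparison of the functionals]\label{lem:comp}
For $v,w\in L^p(\G,\R^m)$ and every $\eps$,
\begin{gather}
\|\widetilde V_\eps(f)\|_p\le I_{\eps,p}(f)^{1/p}\le L\,I^*_{\eps,p}(f)^{1/p},\label{eq:chain}\\
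T_{\eps,p}(f,v)^{1/p}\le T_{\eps,p}(f,w)^{1/p}+\kappa\|v-w\|_p.\label{eq:change}
\end{gather}
If $T_{\eps,p}(f,v)<\infty$, then $\widetilde V_\eps(f)\in L^p(\G)$ and
\begin{equation}\label{eq:VT}
\|V_\eps(f)-v\|_p\le QL\,T_{\eps,p}(f,v)^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
Jensen's inequality for the probability measure $\rho_\eps\,dh$ gives \eqref{eq:chain}. Minkowski's inequality and $|\pi|\le\kappa N$ give \eqref{eq:change}. If $T_{\eps,p}(f,v)$ is finite, so is $I^*_{\eps,p}(f)$ by \eqref{eq:change}, and then $\widetilde V_\eps(f)\in L^p$ by \eqref{eq:chain}. By Lemma \ref{lem:moment} with $a=v(x)$, for a.e.\ $x$,
\[
V_\eps(f)(x)-v(x)=Q\int_\G\frac{\Delta_hf(x)-\langle v(x),\pi(h)\rangle}{N(h)}\,\nabla_\G N(h)\,\rho_\eps(h)\,dh.
\]
Jensen's inequality now gives \eqref{eq:VT}.
\end{proof}

We turn to the second ingredient. Given $\varphi\in C_c^\infty(\G)$, set $\varphi^h(x):=\varphi(x\cdot h^{-1})$ and
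\begin{equation}\label{eq:F}
F(h):=\int_\G f(x\cdot h)\,\varphi(x)\,dx=\int_\G f(x)\,\varphi^h(x)\,dx.
\end{equation}
The first expression shows that $|F|\le\|f\|_p\|\varphi\|_{p'}$ and that $F(h)-F(0)=\int_\G\varphi\,\Delta_hf$. The second shows that $F$ is smooth. Since $\varphi^{h\cdot\exp(tX_i)}(x)=\varphi^h(x\cdot\exp(-tX_i))$, differentiation under the integral sign gives
\begin{equation}\label{eq:DF}
\nabla_\G F(h)=-\int_\G f\,\nabla_\G(\varphi^h)\,dx=\langle D_\G f,\varphi^h\rangle.
\end{equation}
The next two propositions come from applying Lemma \ref{lem:mv} to $F$.

\begin{proposition}[Taylor estimate]\label{prop:taylor}
Suppose that $D_\G f=g\,\mathcal L^n+\mu$, where $g\in L^p(\G,\R^m)$ and $\mu$ is a finite $\R^m$-valued measure, with $\mu=0$ if $p>1$. Then
\[
\sup_\eps T_{\eps,p}(f,g)<\infty\qquad\text{and}\qquad\limsup_{\eps\to0}T_{\eps,p}(f,g)^{1/p}\le\kappa\,|\mu|(\G).
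\]
\end{proposition}

\begin{proof}
Let $\|\varphi\|_{p'}\le1$ in \eqref{eq:F} and put $a:=\int_\G\varphi g$. By \eqref{eq:DF}, for every $k\in\G$,
\[
|\nabla_\G F(k)-a|=\Big|\int_\G\varphi\,\Delta_kg\,dx+\int_\G\varphi^k\,d\mu\Big|\le\|\Delta_kg\|_p+|\mu|(\G).
\]
Moreover $F(h)-F(0)-\langle a,\pi(h)\rangle=\int_\G\varphi\,\big(\Delta_hf-\langle g,\pi(h)\rangle\big)\,dx$. Applying Lemma \ref{lem:mv} and taking the supremum over $\varphi$, we obtain
\[
b(h):=\frac{\|\Delta_hf-\langle g,\pi(h)\rangle\|_p}{N(h)}\le\kappa\sup_{k\in B(\kappa N(h))}\|\Delta_kg\|_p+\kappa\,|\mu|(\G).
\]
The supremum on the right is at most $2\|g\|_p$ and tends to $0$ as $h\to0$. Since $T_{\eps,p}(f,g)=\int_\G b^p\rho_\eps$, the claims follow from (P3) and \eqref{eq:avg}.
\end{proof}

\begin{proposition}[Convergence in distributions]\label{prop:dist}
If $\eps_j\to0$ and $\widetilde V_{\eps_j}(f)\in L^1_{\rm loc}(\G)$ for each $j$, then $V_{\eps_j}(f)\to D_\G f$ in the sense of distributions.
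\end{proposition}

\begin{proof}
Fix $\varphi\in C_c^\infty(\G)$ and let $F$ be as in \eqref{eq:F}. Put $a:=\nabla_\G F(0)$, which equals $\langle D_\G f,\varphi\rangle$ by \eqref{eq:DF}, and
\[
R(h):=\frac{F(h)-F(0)-\langle a,\pi(h)\rangle}{N(h)}.
\]
By Lemma \ref{lem:mv} and the continuity of $\nabla_\G F$, the function $R$ is bounded on $B(1)$ and tends to $0$ as $h\to0$. Outside $B(1)$ we have $|R|\le2\sup|F|+\kappa|a|$. Since $\int_\G|\varphi|\,\widetilde V_{\eps_j}(f)<\infty$, Fubini's theorem applies, and together with Lemma \ref{lem:moment} it gives
\[
\int_\G\varphi\,V_{\eps_j}(f)\,dx=Q\int_\G\frac{F(h)-F(0)}{N(h)}\,\nabla_\G N(h)\,\rho_{\eps_j}(h)\,dh
=a+Q\int_\G R\,\nabla_\G N\,\rho_{\eps_j}\,dh.
\]
The last integral tends to $0$ by \eqref{eq:avg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Assume (a). Apply Proposition \ref{prop:taylor} with $(g,\mu)=(\nabla_\G f,0)$ if $p>1$, and with $(g,\mu)=(0,D_\G f)$ if $p=1$. By \eqref{eq:change} we get $\sup_\eps I^*_{\eps,p}(f)<\infty$, which gives (b). The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) follow from \eqref{eq:chain}.

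Assume (d), and choose $\eps_j\to0$ and $M<\infty$ with $\|\widetilde V_{\eps_j}(f)\|_p\le M$. By Proposition \ref{prop:dist},
\[
|\langle D_\G f,\varphi\rangle|=\lim_{j\to\infty}\Big|\int_\G\varphi\,V_{\eps_j}(f)\,dx\Big|\le QM\|\varphi\|_{p'}\qquad\text{for all }\varphi\in C_c^\infty(\G).
\]
By the Riesz representation theorems, $D_\G f$ is an $L^p$ function if $p>1$ and a finite measure if $p=1$. This is (a).

It remains to prove the convergence under (a). By the first paragraph and \eqref{eq:chain}, the whole family $\widetilde V_\eps(f)$ is bounded in $L^p$. So $V_\eps(f)$ is defined a.e.\ and bounded in $L^p$. If $p>1$, then $V_\eps(f)\to\nabla_\G f$ in $L^p$ by \eqref{eq:VT} and Proposition \ref{prop:taylor}. If $p=1$, then $\int\varphi\,V_\eps(f)\,dx\to\int\varphi\,dD_\G f$ for $\varphi\in C_c^\infty(\G)$ by Proposition \ref{prop:dist}. The $L^1$ bound extends this to all continuous $\varphi$ vanishing at infinity.
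\end{proof}

\section{Taylor approximation and some consequences}\label{sec:taylor}

The second characterization requires no new estimate.

\begin{proof}[Proof of Theorem \ref{thm:two}]
(i) If $f\in W^{1,p}_\G(\G)$, then $T_{\eps,p}(f,\nabla_\G f)\to0$ by Proposition \ref{prop:taylor} with $\mu=0$. Conversely, let $T_{\eps,p}(f,v)\to0$. By Lemma \ref{lem:comp}, $\widetilde V_\eps(f)\in L^p$ for small $\eps$ and $V_\eps(f)\to v$ in $L^p$. Proposition \ref{prop:dist} then gives $D_\G f=v$. Thus $f\in W^{1,p}_\G(\G)$ and $\nabla_\G f=v$.

(ii) By \eqref{eq:change}, the finiteness of $\limsup_{\eps\to0}T_{\eps,1}(f,v)$ does not depend on $v$. For $v=0$ it is condition (b) of Theorem \ref{thm:one}.
\end{proof}

We close with two by-products of the proof.

\begin{remark}
The proof of (d)$\Rightarrow$(a) uses a single sequence $\eps_j$, and only a bound on $V_{\eps_j}(f)$. So $\limsup$ can be replaced by $\liminf$ in (b), (c) and (d). Also, if each $\widetilde V_\eps(f)$ is locally integrable, then (a) is equivalent to $\liminf_{\eps\to0}\|V_\eps(f)\|_p<\infty$. This includes \cite[Corollary 3.17]{SZ}, where the mollifiers are bounded and compactly supported in $\G\setminus\{0\}$.
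\end{remark}

\begin{remark}
Let $f\in BV_\G(\G)$ and let $D_\G f=\nabla^{\rm ac}_\G f\,\mathcal L^n+D^s_\G f$ be the Lebesgue decomposition of its gradient. Proposition \ref{prop:taylor} gives
\[
\limsup_{\eps\to0}T_{\eps,1}(f,\nabla^{\rm ac}_\G f)\le\kappa\,|D^s_\G f|(\G),
\]
which is \cite[Theorem 4.8]{SZ}. The convolution formula \cite[Theorem 3.11]{SZ} and its corollary $\|V_\eps(f)\|_1\to|D_\G f|(\G)$ are not part of Theorems \ref{thm:one} and \ref{thm:two}, and we neither use nor reprove them.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bar} D. Barbieri, \emph{Approximations of Sobolev norms in Carnot groups}, Commun. Contemp. Math. 13 (2011), 765--794.

\bibitem{BLU} A. Bonfiglioli, E. Lanconelli and F. Uguzzoni, \emph{Stratified Lie groups and potential theory for their sub-Laplacians}, Springer, 2007.

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS, Amsterdam, 2001, 439--455.

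\bibitem{BM} H. Brezis and P. Mironescu, \emph{Non-local approximations of the gradient}, Confluentes Math. 15 (2023), 27--44.

\bibitem{FS} G. B. Folland and E. M. Stein, \emph{Hardy spaces on homogeneous groups}, Princeton University Press, 1982.

\bibitem{Gar} L. G\aa rding, \emph{Note on continuous representations of Lie groups}, Proc. Nat. Acad. Sci. U.S.A. 33 (1947), 331--332.

\bibitem{LPZ} P. Lahti, A. Pinamonti and X. Zhou, \emph{A characterization of BV and Sobolev functions via nonlocal functionals in metric spaces}, Nonlinear Anal. 241 (2024), 113467.

\bibitem{LD} E. Le Donne, \emph{A primer on Carnot groups}, Anal. Geom. Metr. Spaces 5 (2017), 116--137.

\bibitem{MS} T. Mengesha and D. Spector, \emph{Localization of nonlocal gradients in various topologies}, Calc. Var. Partial Differential Equations 52 (2015), 253--279.

\bibitem{PS} A. C. Ponce and D. Spector, \emph{On formulae decoupling the total variation of BV functions}, Nonlinear Anal. 154 (2017), 241--257.

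\bibitem{SZ} F. Serra Cassano and K. Zambanini, \emph{Characterizations of Sobolev and BV functions on Carnot groups}, arXiv:2603.28996 (2026).

\bibitem{SVV} G. Somma, S. Verzellesi and D. Vittone, \emph{Transport and flow for horizontal Sobolev contact velocities in Carnot groups}, arXiv:2609.08738 (2026).

\bibitem{Sp1} D. Spector, \emph{$L^p$-Taylor approximations characterize the Sobolev space $W^{1,p}$}, C. R. Math. Acad. Sci. Paris 353 (2015), 327--332; arXiv:1406.0672.

\bibitem{Sp2} D. Spector, \emph{On a generalization of $L^p$-differentiability}, Calc. Var. Partial Differential Equations 55 (2016), Art. 62.

\end{thebibliography}

\end{document}
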